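\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\eps}{\varepsilon}

\begin{document}


\title{Symmetry groups and the complexity of boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a permutation group of degree $n$ has $s$ orbits on $\{0,1\}^n$, then the hardest boolean function invariant under it has circuit complexity $(1+o(1))s/\log s+O(n)$. The same leading term is attained by threshold circuits of constant depth. In particular, every language with polynomial cycle index, in the sense of Clote and Kranakis, is in non-uniform $\TC$. The proof rests on a structure theorem valid for all permutation groups.
\end{abstract}

\maketitle

We study how hard a boolean function can be when its symmetries are prescribed. A group $G\leq S_n$ acts on $\{0,1\}^n$ by permuting the coordinates. A function $f:\{0,1\}^n\to\{0,1\}$ is \emph{$G$-invariant} if its symmetry group contains $G$, that is, if
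$$
f(x^g)=f(x)\quad\mbox{for all } x\in\{0,1\}^n,\ g\in G.
$$
Let $s=s(G)$ be the number of orbits of $G$ on $\{0,1\}^n$, so that $n<s\leq 2^n$. There are $2^s$ invariant functions. By Shannon's counting argument \cite{Sha}, most of them need at least about $s/\log s$ gates.

Clote and Kranakis \cite{CK1} took up symmetry groups as a tool for bounding parallel complexity (see also \cite{CK2}, chapter 3). One line of the subsequent work asks which groups occur as symmetry groups. Grech and Kisielewicz \cite{GK} answered this for subdirect sums of regular groups. We return to the original question of what a given group implies about complexity. It was shown in \cite{CK1} that a language whose symmetry groups have polynomial index in $S_n$ is in non-uniform $\TC$. A much weaker condition is \emph{polynomial cycle index}, which means that $s$ is polynomial in $n$. Babai, Beals and Tak\'acsi-Nagy \cite{BBT} proved that this condition gives non-uniform NC, as Clote and Kranakis had conjectured, and that it gives $\TC$ if the groups are transitive. To our knowledge, the general case has not been improved since.

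In this paper we determine the complexity for every permutation group. The hardest $G$-invariant functions have
$$
\mbox{circuit size }\ (1+o(1))\frac{s}{\log s}+O(n)
\qquad\mbox{and depth }\ (1+o(1))\log s+O(\log n).
$$
Moreover, every $G$-invariant function has a threshold circuit of constant depth with $(1+o(1))s/\log s+O(n^{1+\eps})$ wires (Theorem~\ref{main}). So polynomial cycle index always implies $\TC$.

These results belong to two older lines of research: asymptotically optimal synthesis of circuits for classes of functions (see \cite{Lup1,Lup2}), and the structure of permutation groups with few orbits on subsets (see \cite{BP}).

\section{Preliminaries}

Groups are finite and act on the right, and our terminology is that of \cite{DM}. Logarithms are to base $2$, and $\sigma=\log s$ throughout. The derived subgroup of $F$ is denoted by $F'$. As in \cite{GK}, the \emph{direct sum} $G\oplus H$ is the direct product acting on the disjoint union of the two domains. An intransitive group is a \emph{subdirect sum} of its transitive constituents.

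All circuits are non-uniform. A \emph{binary circuit} has arbitrary gates of fan-in two, and its size is the number of gates. A \emph{threshold circuit} has NOT gates and AND, OR and MAJORITY gates of unbounded fan-in, and its size is the number of \emph{wires}. The class $\TC$ consists of the languages with threshold circuits of constant depth and polynomial size.

We use the following standard facts (see \cite{Vol,Weg}). Parity, comparison, iterated addition, multiplication and reduction modulo a fixed number have threshold circuits of constant depth and polynomial size. Adding in groups of size $N^{\gamma}$, for small $\gamma$, one can count the ones among $N$ bits in depth $O_\eta(1)$ and size $O_\eta(N^{1+\eta})$, for any $\eta>0$. Counting also has binary circuits of size $O(N)$ and depth $O(\log N)$. Hence a threshold circuit of size $M$ and depth $d$ can be turned into a binary circuit of size $O(M)$ and depth $O(d\log M)$.

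The closest earlier result is the following. We do not use it in the proofs.

\begin{Theorem}[Babai, Beals, Tak\'acsi-Nagy \cite{BBT}]
Every $G$-invariant function has a circuit of size $s^{O(1)}$ and depth $(\log s)^{O(1)}$. A language with transitive symmetry groups and polynomial cycle index is in $\TC$.
\end{Theorem}

We do use the next two results. The second is needed only for part (iii) of the main theorem.

\begin{Theorem}[Mar\'oti \cite{Mar}]\label{order}
A primitive group of degree $t$ not containing $A_t$ has order less than $50\,t^{\sqrt t}$.
\end{Theorem}

\begin{Theorem}[Babai, Luks, Seress \cite{BLS}]\label{nc}
Given generators of a permutation group and a set of points, generators of the pointwise stabilizer of the set can be computed in {\rm NC}.
\end{Theorem}

Babai and Pyber \cite{BP} showed that a group without large alternating composition factors has exponentially many orbits on $\{0,1\}^n$. So it is the large alternating factors that have to be understood. We fix a sufficiently large integer $q$ and put
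$$
\delta=(\log q)^{-1/2},\qquad \mu(L)=\sum \log|T|,
$$
where the sum runs over the composition factors $T$ of the group $L$ that are alternating of degree at least $q$. The function $\mu$ is additive on extensions. If $L$ is a subdirect product of normal subgroups of $L_1,\ldots,L_k$, then $\mu(L)\leq\sum\mu(L_i)$.

A map $J$ on $\{0,1\}^n$ is a \emph{complete invariant} of $G$ if $J(x)=J(y)$ holds exactly when $x$ and $y$ lie in one orbit. Our plan follows Lupanov's principle of local coding \cite{Lup2}: compute a complete invariant at negligible cost, and then consult a table. The main difficulty is the first step. We use structure forests as in \cite{BLS}, and the minimal subnormal subgroups covering a composition factor, which go back to Wielandt \cite{Wie}. The new ingredient is a weighted merging procedure. It separates the alternating factors that can be handled by counting from those that can be handled by exhaustive search.

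\section{Examples}

The examples below show what the general argument has to cover. Example~3 is also used in the proofs.
\medskip

\textbf{Example 1.}
For the trivial group $s=2^n$, and our size bound is Lupanov's $(1+o(1))2^n/n$ \cite{Lup1}. For $S_n$ we have $s=n+1$, and we recover the linear bound for symmetric functions.
\medskip

\textbf{Example 2.}
The parallel sum $G=S_N^{(k)}$ permutes the columns of a $k\times N$ matrix of bits. All its transitive constituents are $S_N$, while
$$
s=\binom{N+2^k-1}{N}.
$$
If $k\leq\log^2N$, we obtain a complete invariant by counting the columns of each kind. If $k>\log^2N$, then $|G|\leq 2^{kN/\log N}$, so $|G|=s^{o(1)}$ as $N\to\infty$. In this case we can afford to try all elements of $G$. The same threshold is used for general groups.
\medskip

\textbf{Example 3.}
For $F\leq\Sym(\Lambda)$, let
$$
F\wr_0A_N=\{(f_1,\ldots,f_N)\pi\ :\ f_j\in F,\ f_1\cdots f_N\in F',\ \pi\in A_N\}
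$$
act on $\Lambda^N$. Order the $F$-orbits on $\Lambda$ and choose a representative $\tau$ in each. For a linear character $\chi$ of $F$ and $\lambda=\tau^f$, put $\chi(\lambda)=\chi(f)$ if $\chi$ is trivial on the stabilizer $F_\tau$, and $\chi(\lambda)=0$ otherwise. We claim that the following data form a complete invariant of $(\lambda_1,\ldots,\lambda_N)$:
\begin{enumerate}
\item[(a)] the number of entries in each $F$-orbit;
\item[(b)] the products $\prod_j\chi(\lambda_j)$, for all $\chi$;
\item[(c)] if the entries lie in distinct $F$-orbits, the parity of the permutation that sorts them.
\end{enumerate}

The data are clearly invariant. Suppose that two tuples have the same data. By (a) and (c), after an even permutation we may assume that they are $(\tau_j^{f_j})_j$ and $(\tau_j^{g_j})_j$. By (b), every linear character that is trivial on all the $F_{\tau_j}$ is trivial on $\prod_j f_j^{-1}g_j$. So there are $h_j\in F_{\tau_j}$ with $\prod_j f_j^{-1}h_jg_j\in F'$. The element $(f_j^{-1}h_jg_j)_j$ of our group maps the first tuple to the second.

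Once the occurrences of each $\lambda\in\Lambda$ have been counted, (a) and (b) can be computed in constant depth and size $(|\Lambda||F|\log N)^{O(1)}$. Item (c) arises only if $N\leq|\Lambda|$, and then it is computed within the same bounds by counting inversions.
\medskip

\textbf{Example 4.}
Since $s(G\oplus H)=s(G)s(H)$, the groups $S_m\oplus H$ have polynomial cycle index whenever $s(H)\leq m$. Here $H$ may be any group of degree $\log m$. It may also be a direct sum of about $\log m/\log\log m$ symmetric groups of degree $\log m$, and then both its order and its truth tables are superpolynomial. In general, groups of many different sizes may be nested in wreath products and tied together in subdirect sums.

\section{Results}

We begin with two lemmas on alternating quotients. The first is standard.

\begin{Lemma}\label{sub}
Let a group $X$ act on $N\geq5$ points, and let $V$ and $V^*$ be subnormal subgroups. If the groups induced by $V$ and $V^*$ both contain $A_N$, then so does the group induced by $V\cap V^*$.
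\end{Lemma}

\begin{proof}
We use induction on the length of a chain $V\triangleleft V_1\triangleleft\cdots\triangleleft X$. By induction, the group induced by $T=V^*\cap V_1$ contains $A_N$. The subgroup $T$ normalizes $V$ and is subnormal in $X$. So a sufficiently long commutator $[V,T,\ldots,T]$ lies in $V\cap T$. Its image contains $A_N$, since $A_N$ is perfect.
\end{proof}

\begin{Lemma}\label{wreath}
Let $Y\leq\Sym(\Lambda)\wr S_N$, where $N\geq7$. Let $P$ be a normal subgroup of $Y$ which induces $A_N$ on the $N$ positions, while no proper normal subgroup of $P$ does. Let $E\leq\Sym(\Lambda)$ be the group induced at the first position by the stabilizer of that position in $Y$.
\begin{enumerate}
\item[(a)] Every odd prime divisor of $|Y:P|$ divides $|E|$, and $\mu(Y/P)\leq\mu(E)$.
\item[(b)] Suppose that some odd prime $p\leq N/2$ does not divide $|E|$. Then $|Y:P|\leq2|E|$. Moreover, after renaming the elements of $\Lambda$ at each position, $P=F\wr_0A_N$ for some $F\leq E$.
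\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R$ be the kernel of $Y$ on the positions, and let $R_j$ be the kernel of $R$ at position $j$. Then $|Y:RP|\leq2$, and each $R/R_j$ is isomorphic to a normal subgroup of $E$. This gives the claim on primes. The groups $R_j$ are conjugate under $P$, so they have a common image in $Y/P$. This image is nilpotent, because $[R_1,\ldots,R_N]\leq\bigcap R_j=1$. Hence $\mu(Y/P)\leq\mu(R/R_1)\leq\mu(E)$, which proves (a).

For (b), let $Y$ act on $N$ disjoint copies $\Lambda_1,\ldots,\Lambda_N$ of $\Lambda$. Call an element a \emph{pure $k$-cycle} if it has order $k$, permutes $k$ copies cyclically, and fixes the other copies pointwise. Every $p$-cycle of $A_N$ is induced by a $p$-element of $P$, and this element is pure because $p$ does not divide $|E|$.

Take two pure $p$-cycles in $P$ whose supports have exactly one copy in common. If we identify the other copies they move with this one, by means of their powers, both become elements of $S_N$. So their commutator $c$ is a pure $3$-cycle. We choose them so that $c$ induces $(1,2,3)$.

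Now we fix the identifications. Identify $\Lambda_2$ and $\Lambda_3$ with $\Lambda_1$ by the powers of $c$. For $j\geq4$, identify $\Lambda_j$ with $\Lambda_1$ by a pure $p$-cycle $a_j\in P$ which sends position $1$ to $j$ and fixes positions $2$ and $3$. Then $c$ and $c^{a_j}$ are the elements $(1,2,3)$ and $(j,2,3)$ of the top group $S_N$. Thus $P$ contains the subgroup $A=A_N$ of the top group. It follows that all entries of elements of $R$ lie in $E$.

Let $F$ be generated by the elements $r_j^{-1}r_i$, where $(r_1,\ldots,r_N)\in R$, and put
$$
R_0=\{(f_1,\ldots,f_N)\in F^N: f_1\cdots f_N\in F'\}.
$$
We show that $[R,A]=R_0$. For $r\in R$ and $\pi\in A$, the entries of $[r,\pi]$ lie in $F$ and have product $1$ in a suitable order. So $[R,A]\leq R_0$.

Conversely, let $a=r_j^{-1}r_i$ with $i\neq j$. The commutator of $r$ with a $3$-cycle sending $i$ to $j$ is supported on three positions and has $j$-th entry $a$. Take its commutator with a $3$-cycle which meets these positions only in $j$. The result has two entries $a^{-1},a$, and all its other entries are $1$. Conjugating by $A$, we obtain such elements of $[R,A]$ at any two positions. In particular, $[R,A]$ projects onto $F$ at each position. The commutator of $(a,a^{-1},1,\ldots)$ and $(b,1,b^{-1},1,\ldots)$ is $([a,b],1,\ldots,1)$. Therefore $[R,A]$ contains $(F')^N$, and hence all of $R_0$.

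So $R_0A$ is the normal closure of $A$ in $RA$. As $A\leq P\triangleleft RA$, it is a normal subgroup of $P$, and therefore $P=R_0A=F\wr_0A_N$. Finally, $|R|\leq|E||F|^{N-1}$ and $|R_0|\geq|F|^{N-1}$, whence $|Y:P|\leq2|E|$.
\end{proof}

We now describe the merging procedure. Suppose that we have a $G$-invariant partition $\mathcal C$ of $\{1,\ldots,n\}$ into \emph{cells}, and an equivalence relation on $\{0,1\}^X$ for each cell $X$. The set of classes is denoted by $D_X$, and its elements are the \emph{states} of $X$. Put $D=\prod_XD_X$, and let $\rho:\{0,1\}^n\to D$ be the natural map. We call these data a \emph{reduction} of $G$ if
\begin{enumerate}
\item[(R1)] the family of equivalence relations is $G$-invariant, so that $G$ acts on $D$;
\item[(R2)] the fibres of $\rho$ are the orbits of the kernel of $G$ on $D$.
\end{enumerate}
Then $G$ has exactly $s$ orbits on $D$. The \emph{initial} reduction has one-point cells with two states each.

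Let $L_X$ be the group induced on $D_X$ by the stabilizer of $X$ in $G$. The \emph{weight} $w(X)$ is the logarithm of the number of orbits of $L_X$. The weight of a set of cells is the sum of their weights, and $W$ denotes the total weight. By (R2), equivalent strings have the same number of ones, so $2^{w(X)}\geq|X|+1$. Consequently, a set of cells of weight $u$ has at most $u$ cells and covers fewer than $2^u$ points.

Let $\bar G$ be the group induced by $G$ on $D$. For each orbit of $\bar G$ on $\mathcal C$ choose a maximal chain of block systems. The blocks are the nodes of a forest whose leaves are the cells. An inner node $v$ has $t(v)$ children, all of the same weight $u(v)$, and the stabilizer $\bar G_v$ induces a primitive group $Q_v$ on them. We call $v$ \emph{giant} if $t(v)\geq q$ and $Q_v\geq A_{t(v)}$. For a leaf $X$ we put $Q_X=L_X$, and we regard the states of $X$ as its children.

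List the inner nodes as $v_1,v_2,\ldots$, with parents before children. Put $H_0=\bar G$, and let $H_j$ be the kernel of $H_{j-1}$ on the children of $v_j$. Then $H_{j-1}/H_j$ is a subnormal subgroup of $Q_{v_j}$, and the group $G^{\mathcal C}$ induced on the cells has order
\begin{equation}\label{prod}
|G^{\mathcal C}|=\prod_j|H_{j-1}:H_j|.
\end{equation}

A giant node $v=v_j$ is \emph{active} if $H_j\neq H_{j-1}$. By Lemma~\ref{sub}, there is then a least subnormal subgroup $P_v$ of $\bar G_v$ whose image in $Q_v$ contains $A_{t(v)}$. It lies in $H_{j-1}$, so it is subnormal in $\bar G$. By minimality, $P_v$ has a unique maximal normal subgroup, and the quotient is $A_{t(v)}$.

Let $P=P_v$ and $N=t(v)$. We say that $P$ \emph{meets} a node $z$, possibly a leaf, if $P$ fixes $z$ and moves a child of $z$. Then $P$ induces a nontrivial subnormal subgroup of $Q_z$. If $z$ is giant, it follows that $t(z)=N$ and that $P$ induces $A_N$ at $z$.

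Call $P$ \emph{natural} if it meets only giant nodes. These nodes are then pairwise disjoint. Let $U$ be their union. Outside $U$, the group $P$ fixes all cells and all states. Since $A_N$ has only one transitive action of degree $N$, the children of the nodes met by $P$ can be numbered compatibly. This gives a partition $U=U_1\cup\cdots\cup U_N$, in which two children lie in the same part exactly when they have the same stabilizer in $P$. We call $P$ \emph{light} if it is natural and $w(U_1)\leq\log^2N$.

\begin{Lemma}\label{meet}
{\rm(a)} For every node $z$ we have $\sum\log|A_{t(v)}|\leq\mu(Q_z)$, where the sum is over the active nodes $v$ such that $P_v$ meets $z$. In particular, if $z$ is giant, there is at most one such $v$.

{\rm(b)} Let $P$ be light. If $g\in\bar G$ and $U^g\cap U\neq\emptyset$, then $g$ normalizes $P$, fixes $U$, and permutes $U_1,\ldots,U_N$.
\end{Lemma}

\begin{proof}
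(a) The images $\hat H_j$ of $H_j\cap\bar G_z$ in $Q_z$ form a subnormal chain. Suppose that $P=P_{v_j}$ meets $z$. The group $X=H_{j-1}\cap\bar G_z$ contains $P$, so it acts on the children of $v_j$ as the alternating or symmetric group. Let $V$ be the kernel of $X$ on the children of $z$. Then $P\cap V$ is a proper normal subgroup of $P$, so it acts trivially at $v_j$. By Lemma~\ref{sub}, the normal subgroup $V$ of $X$ also acts trivially at $v_j$. Hence $\hat H_{j-1}/\hat H_j\cong X/(X\cap H_j)$, which has $A_{t(v_j)}$ as a composition factor.

(b) Some node $z$ met by $P$ intersects a node $z'$ met by $P^g$. Each of them has at least $N$ cells, while their children have at most $\log^2N<N$ cells. So $z=z'$. By Lemma~\ref{sub}, the subnormal subgroup $P\cap P^g$ of $P$ induces $A_N$ at $z$. Hence it is not contained in the maximal normal subgroup of $P$, and so $P=P^g$. The other claims follow, because $U$ and its partition are determined by $P$.
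\end{proof}

Starting from the initial reduction, we look for one of the following configurations.
\begin{enumerate}
\item[(A)] An inner node $U$ with $N<q$ children $U_1,\ldots,U_N$, each of weight at most $\log^2q$. In this case we put $P=1$.
\item[(B)] A light subgroup $P$, with $N\geq q$ and $U=U_1\cup\cdots\cup U_N$ as above.
\end{enumerate}
In either case we merge the cells of $U$ into a single cell $Z$, whose states are the $P$-orbits on $\prod_{X\in U}D_X$. We do the same with every image $U^g$, using $P^g$. By Lemma~\ref{meet}(b), this is well defined and preserves (R1). It preserves (R2) because $P^g$ acts trivially outside $U^g$. We then choose a new forest and repeat. The number of cells decreases, so eventually neither configuration occurs. We call the resulting reduction \emph{final}.

The cells in $U$ are the \emph{constituents} of $Z$. Put $u=w(U_1)$ and $\Lambda=\prod_{X\in U_1}D_X$, and note that $|Z|<N2^u$. The stabilizer of $U$ induces a group $Y\leq\Sym(\Lambda)\wr S_N$, and $L_Z$ is a quotient of $Y/P$. Let $E$ be as in Lemma~\ref{wreath}. We call $Z$ \emph{large} if it comes from (B) with $N\geq4q$.

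\begin{Lemma}\label{cell}
Let $Z$ be a cell arising in the procedure.
\begin{enumerate}
\item[(a)] If $Z$ comes from {\rm(B)}, then $w(Z)\geq\frac12u\log N\geq\frac12u^{3/2}$, and every constituent has weight at most $\log^2(w(Z)+1)$.
\item[(b)] We have $\mu(L_Z)\leq\delta w(Z)$, and no prime divisor of $|L_Z|$ exceeds $\max(q,w(Z))$.
\item[(c)] If $Z$ is large, then $P=F\wr_0A_N$ for some $F\leq E$, and
$$
\log|L_Z|\leq C\,\frac{\log\log N}{\log N}\,w(Z),\qquad
\log|\Lambda|+\log|E|\leq C\,w(Z)^{3/4},
$$
where $C$ depends only on $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Number the orbits of each $L_X$ by $0,1,\ldots,2^{w(X)}-1$, in a $G$-invariant way. Given states of the cells in $U_j$, the sum of their numbers may be any integer from $0$ to
$$
m=\sum_{X\in U_1}(2^{w(X)}-1)\geq u.
$$
The multiset of these $N$ sums is invariant under $Y$. Hence
\begin{equation}\label{binom}
2^{w(Z)}\geq\binom{N+m}{m}.
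\end{equation}
The number $k=\lceil u\rceil$ is at most $m$ and at most $\sqrt N$. So the right side is at least $(N/k)^k\geq N^{u/2}$. As $u\leq\log^2N$, the first claim follows. By (\ref{binom}) we also have $\min(N,m)\leq w(Z)$. The weight of a constituent is at most both $\log^2N$ and $\log(m+1)$, which gives the second claim.

(b) We use induction, the initial cells being trivial. The stabilizer of a cell $X\in U_1$ fixes $U$ and $U_1$. So the kernel of $E$ on the cells of $U_1$ is a subdirect product of normal subgroups of the groups $L_X$. The same holds for the kernel of $Y$ on the cells of $U$.

In case (A), each constituent has $\mu(L_X)\leq\log^2q<\log|A_q|$, and so $\mu(L_X)=0$. Also, no prime divisor of $|L_X|$ exceeds $q$. The group $Y$ permutes the constituents as a subgroup of $S_k\wr S_N$ with $k,N<q$. Thus $\mu(L_Z)=0$, and no prime divisor of $|L_Z|$ exceeds $q$.

In case (B), no prime divisor of $|E|$ exceeds $\max(q,u)$, and $u\leq w(Z)$ by (a). Moreover, by (a) and since $q$ is large,
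$$
\mu(E)\leq u\log u+\delta u\leq u(2\log\log N+1)\leq\delta w(Z).
$$
Now apply Lemma~\ref{wreath}(a).

(c) By Bertrand's postulate there is a prime $p$ with $\max(q,\log^2N)<p\leq N/2$. It does not divide $|E|$, so Lemma~\ref{wreath}(b) applies.

Cells that are not large have a number of points bounded in terms of $q$. So they satisfy $\log|L_X|\leq C_0w(X)$ for some $C_0=C_0(q)\geq1$. If the constituents of a large cell $Z$ satisfy this inequality, then $\log|E|\leq u\log u+C_0u$, and
$$
\log|L_Z|\leq1+\log|E|\leq\frac{2(2\log\log N+C_0+1)}{\log N}\,w(Z)\leq C_0w(Z).
$$
By induction, all cells satisfy it, and the first bound follows. Finally, $\log|D_X|\leq w(X)+\log|L_X|$, so $\log|\Lambda|\leq(C_0+1)u$. The second bound now follows from $u\leq(2w(Z))^{2/3}$.
\end{proof}

The next lemma shows that little of the group is left when the procedure stops.

\begin{Lemma}\label{final}
In a final reduction, $\log|G^{\mathcal C}|\leq23\,\delta W$.
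\end{Lemma}

\begin{proof}
For an inner node $v$ let $h(v)$ be the height of its children, leaves having height $0$. Then $u(v)\geq2^{h(v)}$. Put
$$
c(v)=\delta\,2^{-h(v)/4}\,w(v).
$$
Nodes of equal height are disjoint, so $\sum_vc(v)\leq7\delta W$. We shall use the following observation:
\begin{equation}\label{heavy}
\mbox{if } N\geq q,\ u>\log^2N \mbox{ and } u\geq2^h,\mbox{ then }\ \frac{\log N}{u}<u^{-1/2}\leq\delta\,2^{-h/4}.
\end{equation}
We estimate the logarithms of the factors in (\ref{prod}). Giant nodes that are not active contribute nothing.

First, let $v$ be an inner node that is not giant. If $t(v)<q$, then $u(v)>\log^2q$, because (A) does not occur. By (\ref{heavy}), $\log|Q_v|\leq t(v)\log q\leq c(v)$. If $t(v)\geq q$, then Theorem~\ref{order} gives $\log|Q_v|\leq\delta t(v)\leq c(v)$.

Next, let $v$ be active, with $P_v$ natural. Put $N=t(v)$ and $u=w(U_1)$. Then $u>\log^2N$, because (B) does not occur. Let $z$ run over the nodes met by $P_v$. We have $u\geq2^{h(z)}$ for each $z$, so (\ref{heavy}) shows that $v$ contributes at most
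$$
N\log N=\frac{\log N}{u}\sum_zw(z)\leq\sum_zc(z).
$$
By Lemma~\ref{meet}(a), no giant node $z$ is used twice. So the nodes considered so far contribute at most $7\delta W$ together.

Finally, let $v$ be active, with $P_v$ not natural. Then $v$ contributes at most $2\log|A_{t(v)}|$, and $P_v$ meets a leaf or an inner node that is not giant. By Lemmas~\ref{meet}(a) and~\ref{cell}(b), all such nodes $v$ together contribute at most
$$
2\sum_{X\in\mathcal C}\mu(L_X)+2\sum_{z\ \mathrm{inner,\ not\ giant}}\log|Q_z|\leq2\delta W+14\delta W.
$$
Adding the two estimates proves the lemma.
\end{proof}

We can now state the structure theorem.

\begin{Theorem}\label{structure}
For every $\eps\in(0,1]$ there are $q$ and $b$ with the following property. For any $G\leq S_n$, a final reduction has total weight $W\leq(1+\eps)\log s$, and all its cells with more than $b$ points are large. Moreover, $G$ has a normal subgroup $K$ of index at most $s^\eps$ which fixes every cell, and fixes every state of every cell with more than $b$ points.
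\end{Theorem}

\begin{proof}
Choose $q$ so that $23\delta\leq\eps/4$. The kernel of $G$ on $\mathcal C$ has at least $2^W$ orbits on $D$. By Lemma~\ref{final}, $s\geq2^{(1-\eps/4)W}$, which gives the bound on $W$.

By Lemma~\ref{cell}(c), there is $N_1\geq4q$ such that $\log|L_Z|\leq\eps w(Z)/4$ for every cell $Z$ with $N\geq N_1$. Put $b=N_12^{\log^2N_1}$. Every cell with more than $b$ points has $N\geq N_1$. Let $K$ be the subgroup fixing all cells, and all states of the cells with more than $b$ points. Then $\log|G:K|\leq\eps W/4+\eps W/4\leq\eps\log s$.
\end{proof}

By (R2), the group $K$ has the same orbits on $\{0,1\}^n$ as a \emph{direct} sum. One summand has all its orbits on points of length at most $b$. Each of the others acts on a single large cell, and its orbits are described by Example~3. We treat the two kinds of summands in turn.

\begin{Lemma}\label{states}
For a reduction as in Theorem~\ref{structure} and any $\eta>0$, an injective encoding of $\rho(x)$, of length $2^{O(\sigma^{3/4})}$, can be computed by a threshold circuit of size $2^{O(\sigma^{3/4})}n^{1+\eta}$. The depth depends only on $\eta$, and the other constants depend only on $q$ and $\eta$.
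\end{Lemma}

\begin{proof}
The state of a cell with $O(\sigma^{3/4})$ points can be read from a truth table. This covers all cells that are not large. Final cells have weight at most $2\sigma$. So, by Lemma~\ref{cell}(a), a constituent of a large constituent of a large final cell has weight at most
$$
\log^2\bigl(\log^2(2\sigma+1)+1\bigr).
$$
It therefore has $O(\sigma^{3/4})$ points. Thus it suffices to apply the following step at most twice in succession.

Let $Z$ be a large cell of weight at most $2\sigma$, and suppose that the states of its constituents have been computed. By Lemma~\ref{cell}(c), both $|\Lambda|$ and $|F|$ are $2^{O(\sigma^{3/4})}$. For each position $j\leq N$ and each $\lambda\in\Lambda$, test whether the $j$-th entry is $\lambda$. Count the occurrences of each $\lambda$, using $O(N^{1+\eta})$ wires for each. Then compute the data of Example~3, which encode the state of $Z$. As $\log N\leq\sigma$, the code has length $2^{O(\sigma^{3/4})}$, and the cost is $2^{O(\sigma^{3/4})}|Z|^{1+\eta}$. The cells treated at one stage are disjoint, and there are at most $2\sigma$ final cells. The lemma follows.
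\end{proof}

For the other summand we use Sims' stabilizer chains \cite{Sims}, with a bounded number of long steps.

\begin{Lemma}\label{bounded}
Let $K\leq\Sym(D_1)\times\cdots\times\Sym(D_k)$, where $|D_i|\leq a$. Let $r\geq1$ and $M=(a!)^{\lceil k/r\rceil}$. Then the lexicographically least element of the orbit $x^K$ can be computed from $x\in\prod D_i$ by a threshold circuit of depth $O(r^2)$ and size $(rkM)^{O(1)}$.
\end{Lemma}

\begin{proof}
Split $\{1,\ldots,k\}$ into consecutive intervals $I_1,\ldots,I_r$ of length at most $\lceil k/r\rceil$. For $H\leq K$, let $H^{(i)}$ be the kernel of $H$ on the sets $D_j$ with $j\in I_1\cup\cdots\cup I_i$. A \emph{table} for $H$ consists of right transversals $T_i$ of $H^{(i)}$ in $H^{(i-1)}$, for $i=1,\ldots,r$. Each $T_i$ is stored in $M$ slots, some of which may be empty.

There are at most $M$ strings on each interval. Let $y$ be one of them. From a table we can compute the orbits of $y$ under $H^{(r)},H^{(r-1)},\ldots,H^{(0)}$, with a group element carrying $y$ to each point. Indeed, the orbit under $H^{(i-1)}$ is obtained by applying $T_i$ to the orbit under $H^{(i)}$. In such a step we form at most $M^2$ products and keep the first one reaching each point. This takes constant depth and size $(kM)^{O(1)}$.

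We proceed in $r$ rounds. Before round $j$ we have an element $x$ of the orbit which agrees with the least element on $I_1\cup\cdots\cup I_{j-1}$. We also have a table for the stabilizer $H$ of this prefix. The initial table, for $K$, is built into the circuit. Compute the $H$-orbit of the restriction of $x$ to $I_j$, and move $x$ so that this restriction becomes the least string $y$ of that orbit. Then compute the orbits of $y$ as above. For $t\in T_i$, the coset $H^{(i)}t$ meets $H_y$ exactly when $y^{t^{-1}}=y^h$ for some $h\in H^{(i)}$. In that case replace $t$ by $ht$, and otherwise delete $t$. This gives a table for $H_y$ and completes the round.
\end{proof}

\begin{Theorem}\label{invariant}
For every $\eps>0$, every $G\leq S_n$ has a complete invariant with $\lceil2\log s\rceil$ output bits, computed by a threshold circuit of depth $O_\eps(1)$ and size $O_\eps(ns^\eps)$.
\end{Theorem}

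\begin{proof}
It suffices to obtain size $O_\eps(ns^{c\eps})$ with an absolute constant $c$. Apply Theorem~\ref{structure}. By Lemma~\ref{states}, and since $n<s$, we can compute $\rho(x)$ in size $O_\eps(ns^{2\eps})$.

There are at most $2\sigma$ cells with at most $b$ points, and each has at most $2^b$ states. Apply Lemma~\ref{bounded} to the action of $K$ on these states, with $r$ so large in terms of $b$ and $\eps$ that the size is $O_\eps(s^\eps)$. Append the states of the remaining cells, which $K$ fixes. We obtain a string $\kappa(x)$, of length $O_\eps(s^\eps)$, such that $\kappa(x)=\kappa(y)$ exactly when $\rho(x)$ and $\rho(y)$ lie in one $K$-orbit.

Compute $\kappa(x^g)$ in parallel for all $g$ in a fixed transversal of $K$ in $G$. The least of these at most $s^\eps$ strings is a complete invariant of $G$. It takes $s$ values. A random linear map over $GF(2)$ to $\lceil2\log s\rceil$ bits is injective on them with positive probability. We compose with one such map.
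\end{proof}

It remains to consult a table. For binary circuits the next lemma is due to Sholomov \cite{Sho} (see also \cite{And}). We need it in constant depth. The proof combines Lupanov's method with the device of storing values as solutions of linear systems (cf.\ \cite{DP}).

\begin{Lemma}\label{table}
Let $\Omega\subseteq\{0,1\}^m$, where $|\Omega|=s$ and $m=O(\log s)$. Every $f:\Omega\to\{0,1\}$ is computed on $\Omega$ by a threshold circuit of constant depth and size at most $(1+o(1))s/\log s$. All but $o(s/\log s)$ of its wires enter OR gates.
\end{Lemma}

\begin{proof}
We work over $GF(2)$. Choose $k$ so that $\nu=s/2^k$ lies in $[\sigma^4,2\sigma^4)$, and put $\ell=\lceil\nu+\sigma^3\rceil$. For a random affine map $h:\{0,1\}^m\to\{0,1\}^k$, the number $B$ of points of $\Omega$ in a given fibre has mean $\nu$ and variance at most $\nu$. Also $\max(B-\ell,0)\leq(B-\nu)^2/\sigma^3$. So for some $h$ we can remove at most $s/\sigma^3$ points and leave at most $\ell$ in each fibre. The removed points are treated separately by disjunctive normal forms, with $O(s/\sigma^2)$ wires.

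Let $\psi(z)$ be the vector of the values at $z$ of all monomials of degree at most $\log\ell$. Its length is $2^{O(\log^2\sigma)}$. In a nonempty set of at most $\ell$ points, repeated halving isolates one point by fixing at most $\log\ell$ coordinates. So the sum of $\psi$ over such a set is nonzero. Let $\phi$ be $\psi$ followed by a random linear map to $p=\ell+k+1$ bits. With probability at least $1-2^{k+\ell-p}>0$, the vectors $\phi(z)$ are linearly independent within every fibre. Fix such a $\phi$. Then there are vectors $a_j\in\{0,1\}^p$, for $j\in\{0,1\}^k$, such that on the remaining points
$$
f(z)=\langle a_{h(z)},\phi(z)\rangle.
$$

The maps $h$ and $\phi$ and the inner product cost $s^{o(1)}$ wires. To obtain $a_j$ from $j$, first compute the $2^k$ indicators of the possible values of $j$. Splitting $j$ into two halves, we can do this with $O(2^k)$ wires. Divide the $p$ coordinates into $\lceil p/g\rceil$ groups of at most $g=\lfloor k-2\log k\rfloor$ coordinates. For each group and each pattern of bits on it, take the OR of the indicators of those $j$ for which $a_j$ shows this pattern. This uses $2^k$ wires per group. Each coordinate of $a_j$ is an OR of such gates, which costs at most $g2^g\leq2^k/k$ further wires per group. The total is $(1+o(1))2^kp/k=(1+o(1))s/\sigma$.
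\end{proof}

We come to the main result. All estimates in it are uniform in $G$, and $o(1)$ refers to $s\to\infty$.

\begin{Theorem}\label{main}
Let $G\leq S_n$ have $s$ orbits on $\{0,1\}^n$, and fix $\eps>0$. Every $G$-invariant boolean function is computed by
\begin{enumerate}
\item[(i)] a threshold circuit of depth $O_\eps(1)$ and size at most $(1+o(1))s/\log s+O_\eps(n^{1+\eps})$;
\item[(ii)] a binary circuit of size at most $(1+o(1))s/\log s+O(n)$;
\item[(iii)] a binary circuit of depth at most $(1+o(1))\log s+O(\log n)$.
\end{enumerate}
Conversely, almost all $G$-invariant functions require size $(1-o(1))s/\log s$ in both models, and binary depth $(1-o(1))\log s$.
\end{Theorem}

\begin{proof}
(i) We may assume that $\eps\leq1/2$. Compose the circuit of Theorem~\ref{invariant}, for $\eps/2$, with that of Lemma~\ref{table}. Considering the cases $s\leq n^2$ and $s>n^2$, we see that $ns^{\eps/2}\leq n^{1+\eps}+s^{3/4}$.

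(ii) Suppose first that $s\geq n^{1.1}$, and take the circuit from (i) with $\eps=0.01$. All but $o(s/\log s)$ of its wires enter OR gates. An OR gate is simulated by at most one binary gate per wire, and the other gates by $O(1)$ per wire. This gives the bound.

Now let $s<n^{1.1}$. We may assume that $n$ is large. Apply Theorem~\ref{structure} with $\eps=0.05$, so that $W\leq1.2\log n$. Some cell $Z$ has at least $n/W$ points, and so it is large. We have $|Z|<N2^u$ and $u\leq(2W)^{2/3}=o(\log n)$, whence $N\geq n^{0.9}$. Since $\binom{N+2}{2}>2^W$, we must have $m=1$ in (\ref{binom}). Thus $U_1$ is a single one-point cell. So $|Z|=N$, and the state of $Z$ is the number of ones in $Z$. Also $2w(Z)>W$, so $G$ fixes $Z$.

Let $G^*$ be the restriction of $G$ to the complement of $Z$. By (R2), two strings lie in one $G$-orbit exactly when they have the same number of ones in $Z$ and their restrictions to the complement lie in one $G^*$-orbit. Hence $n-N<s(G^*)=s/(N+1)\leq n^{0.2}$. Count the ones in $Z$ and apply Theorem~\ref{invariant} to $G^*$. This gives a complete invariant of $G$ with $O(\log s)$ bits, computed by $O(n)$ binary gates. Lemma~\ref{table} completes the proof of (ii).

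(iii) Apply Theorem~\ref{structure}. The group $K$ has at most $s^{1+\eps}$ orbits on $D$. So the function is an OR of at most $s^{1+\eps}$ tests of the form $\rho(x)\in y^K$, with $y$ fixed. By Lemma~\ref{states} with $\eta=1$, we can compute $\rho(x)$ in binary depth $O(\log n)+O_\eps(\sigma^{3/4})$. On the cells with more than $b$ points, the test is an equality and takes depth $O_\eps(\sigma^{3/4})$.

For the remaining cells $X$, let $K\wr S_2$ act on the disjoint union of the sets $D_X\times D_X$, which has $O_\eps(\sigma)$ points. The test on these cells succeeds exactly when the pointwise stabilizer of the pairs $(\rho(x)_X,y_X)$ is not contained in $K\times K$. By Theorem~\ref{nc}, this is decided in depth polylogarithmic in $\sigma$. The total depth is
$$
(1+\eps)\sigma+O(\log n)+O_\eps(\sigma^{3/4}).
$$
The constant in $O(\log n)$ is absolute and $\eps$ is arbitrary, so (iii) follows.

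For the converse we count. There are at most $2^{O(M)}(M+n)^M$ threshold circuits of size $M$. Binary circuits of size $M$ compute at most $2^{O(M)}(M+n)^{2M+1}/M!$ functions, and those of depth $d$ at most $O(n)^{2^d}$. Since $n<s$, the claims follow by comparing these numbers with $2^s$.
\end{proof}

The terms depending on $n$ are also necessary. Parity is invariant under every group, and it needs $n-1$ binary gates and binary depth $\log n$. By \cite{IPS}, its threshold circuits of depth $d$ need $\Omega(n^{1+c})$ wires, where $c=c(d)>0$.

Part (i) and the lower bound give the following answer to the question of which symmetries force low complexity.

\begin{Corollary}
For a sequence of groups $G_n\leq S_n$ the following are equivalent:
\begin{enumerate}
\item[(a)] $s(G_n)$ is bounded by a polynomial in $n$;
\item[(b)] every language invariant under the groups $G_n$ has circuits of polynomial size;
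\item[(c)] every language invariant under the groups $G_n$ is in non-uniform $\TC$.
\end{enumerate}
\end{Corollary}

\end{document}
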